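\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bbr}{\mathbb R}
\newcommand{\tilu}{\tilde U}
\newcommand{\tiln}{\tilde n}
\newcommand{\tilq}{\tilde q}
\newcommand{\s}{\sigma}
\newcommand{\intr}{\int_{\mathbb R}}
\newcommand{\intz}{\int_0^1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[A short proof of contraction for a chemotaxis system]
{A short proof of contraction for large perturbations of traveling waves
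in a chemotaxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Kang, Kwon and Vasseur proved that weak viscous shocks of a
hyperbolic-parabolic chemotaxis system are contractive, up to a shift, for a
weighted relative entropy, however large the perturbation. We give a short,
self-contained proof of their theorem, with the same weight, the same conditions
on the parameters, and a better bound on the shift. The perturbation is expanded
globally in the square root of the density, so that no truncation is needed. The
nonlinear Poincar\'e inequality underlying the method is obtained in a few lines
from a covariance estimate.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

This paper concerns the stability of the viscous shocks of the system
\begin{equation}\label{nq}
\begin{aligned}
\pa_t n-\pa_x(nq)&=\nu\,\pa_{xx}n,\\
\pa_t q-\pa_x n&=0,\qquad x\in\bbr,\quad t>0,
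\end{aligned}
\end{equation}
with constant viscosity $\nu>0$.

\subsection{Model from chemotaxis}
Let $n>0$ be the density of cells that consume a non-diffusing chemical of
concentration $c>0$. With logarithmic sensitivity, the model of Keller and Segel
\cite{KS} reads
\[
\pa_t n-\nu\,\pa_{xx}n=-\pa_x\Big(n\,\frac{\pa_xc}{c}\Big),\qquad \pa_tc=-cn .
\]
The substitution $q=-\pa_x\log c$ turns it into \eqref{nq}; see \cite{WH}.

\subsection{Traveling waves of \eqref{nq}}
Suppose that $(n_\pm,q_\pm)\in\bbr^+\times\bbr$ and $\s\in\bbr$ satisfy the
Rankine-Hugoniot and Lax conditions
\begin{equation}\label{RH}
\begin{gathered}
\s(n_+-n_-)+n_+q_+-n_-q_-=0,\qquad \s(q_+-q_-)+n_+-n_-=0,\\
n_-\ne n_+,\qquad q_-<q_+ .
\end{gathered}
\end{equation}
Then $\s$ has the sign of $n_--n_+$, and
\begin{equation}\label{sigma}
\s(\s+q_-)=n_+ .
\end{equation}
The two states are joined by a monotone traveling wave
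$\tilu(x-\s t)$, with $\tilu=(\tiln,\tilq)$ and $\tilu(\pm\infty)=(n_\pm,q_\pm)$.
It is unique up to translation (see \cite{WH,LW} and
Subsection~\ref{sub_wave}).

Li and Wang \cite{LW} proved the stability of these waves under small
perturbations of mean zero. For weak shocks, Choi, Kang, Kwon and Vasseur
\cite{CKKV} removed both restrictions by proving a contraction estimate, which
then led to the global existence of large solutions \cite{CKV}. Their proof
follows the method of $a$-contraction with shifts, developed for viscous shocks
by Kang and Vasseur \cite{KV17,KV21}. We refer to \cite{Kang,EEKO,EKK} for other
applications of that method to large perturbations. We are not aware of a
previous alternative proof of the theorem of \cite{CKKV}.

\subsection{Main result}
The relative entropy of two states $U_i=(n_i,q_i)$ with $n_i>0$ is
\[
\eta(U_1|U_2):=\frac{|q_1-q_2|^2}{2}+\Pi(n_1|n_2),\qquad
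\Pi(n_1|n_2):=n_1\log\frac{n_1}{n_2}-n_1+n_2 .
\]
Solutions are understood in the sense of distributions, in the class
\[
\cX_T:=\big\{(n,q)\ \big|\ n>0,\ \ n,\,n^{-1},\,q\in L^\infty((0,T)\times\bbr),
\ \ \pa_xn\in L^2((0,T)\times\bbr)\big\}.
\]

\begin{theorem}\label{main_thm}
Let $\nu=1$ and $(n_-,q_-)\in\bbr^+\times\bbr$. There is $\delta_0\in(0,1/2)$
with the following property.

Let $\eps\in(0,n_-)$ and $\delta_0^{-1}\eps<\lambda<\delta_0$. Let
$(n_+,q_+)\in\bbr^+\times\bbr$ satisfy \eqref{RH} with $|n_--n_+|=\eps$, let
$\tilu$ be a traveling wave joining the two states, and put
\begin{equation}\label{def_a}
a:=1+\frac{\lambda}{\eps}\big(\max\{n_-,n_+\}-\tiln\big).
\end{equation}
Let $T>0$, and let $U=(n,q)\in\cX_T$ solve \eqref{nq} with initial data $U_0$
such that $E_0:=\intr\eta(U_0|\tilu)\,dx<\infty$. Then there is a Lipschitz
function $X:[0,T]\to\bbr$ with $X(0)=0$ such that, for all $t\in[0,T]$,
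\begin{equation}\label{contraction}
\begin{aligned}
&\intr a(x-\s t)\,\eta\big(U(t,x-X(t))\,|\,\tilu(x-\s t)\big)\,dx\\
&\qquad+\delta_0\int_0^t\!\intr a(x-\s\tau)\,n(\tau,x-X(\tau))
\Big|\pa_x\log\frac{n(\tau,x-X(\tau))}{\tiln(x-\s\tau)}\Big|^2dx\,d\tau\\
&\quad\le\intr a(x)\,\eta\big(U_0(x)|\tilu(x)\big)\,dx .
\end{aligned}
\end{equation}
Moreover, for some function $f\ge0$,
\begin{equation}\label{est_shift}
|\dot X(t)|+|\s|\le\frac{f(t)+1}{\eps^2}\quad\text{for a.e. }t\in[0,T],
\qquad \|f\|_{L^1(0,T)}\le3E_0 .
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{CKKV}. The weight \eqref{def_a} is the one used
there; it is smooth and monotone, and its limits at infinity are $1$ and
$1+\lambda$. The estimate on the shift stated there is
\[
|\dot X-\s|\le\eps^{-2}(f+CE_0+1),\qquad
\|f\|_{L^1(0,T)}\le C\frac\lambda\eps E_0,
\]
which follows from \eqref{est_shift} because $\lambda/\eps>1$. (If $E_0>0$, one
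may add $E_0/T$ to $f$ to make it strictly positive.)
\end{remark}

\begin{remark}
If $U^\nu$ solves \eqref{nq}, then $U^\nu(\nu t,\nu x)$ solves it with viscosity
$1$. Hence, as noted in \cite{CKKV}, the contraction holds for every $\nu>0$,
with weight $a(x/\nu)$ and shift $\nu X(t/\nu)$.
\end{remark}

\noindent{\bf Notations.}
The letter $C$ stands for positive constants that depend only on $(n_-,q_-)$. In
particular, they do not depend on $\eps,\lambda,\delta_0,T$ or $U$. We write
$\|\cdot\|$ for the norm of $L^2(0,1)$.

\subsection{Ideas of proof}
We keep the framework of \cite{KV21,CKKV}. The time derivative of the weighted
relative entropy has the form $\dot X\cY+\cI-\cD$, where $\cD$ is the
dissipation, and the problem is to control $\cI$ by $\cD$ when $\cY$ is small.
From those papers we also take the use of the profile as a coordinate
$y\in(0,1)$, the observation that small $\cY$ makes the perturbation small in
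$L^2(dy)$, and the cubic functional that appears at leading order.

In \cite{CKKV}, the expansion leading to that functional is valid only where
$n/\tiln$ is close to $1$. The density is therefore truncated, the functionals
are split accordingly, the discarded part is handled by pointwise and tail
estimates, and large and small $\cD$ are treated separately. The cubic functional
is controlled by the nonlinear Poincar\'e inequality of
\cite[Proposition 3.3]{KV21}, whose proof uses a sharp pointwise bound and a
constrained optimization of a polynomial. We replace these steps by the first two
observations below. The third one simplifies the shift.

\smallskip
\noindent(1) \emph{The expansion can be made globally.} In the variable
$z=2(\sqrt{n/\tiln}-1)$, the dissipation controls $\intz y(1-y)|\pa_yz|^2dy$ for
perturbations of any size. Up to a constant, this is the Dirichlet energy of an
axisymmetric function on the two-dimensional sphere. So $z$ obeys the
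two-dimensional Gagliardo-Nirenberg inequalities in $L^4$ and $L^6$, and these
absorb all the Taylor remainders. (The square root occurs in
\cite[Lemma 5.3]{CKKV}, but only for a pointwise bound.)

\smallskip
\noindent(2) \emph{The cubic term is a covariance.} At leading order, $\cY=0$
says that $z^2+2kz$ has mean zero, where $k$ is of size $\eps/\lambda$. Then
$\intz(z^3+2kz^2)\,dy$ is the covariance of $z^2+2kz$ and $z$, and the
Cauchy-Schwarz inequality gives what is needed, because $2\sqrt2<3$.

\smallskip
\noindent(3) \emph{The shift can be chosen to give an identity.} With
$\cR=\cI-(1-\delta_0)\cD$, we take $\dot X=-2\max\{\cR,0\}/\cY$, so that
$\dot X\cY+\cR=-|\cR|$. This gives \eqref{contraction} and \eqref{est_shift} at
once. The formula is modeled on the feedback laws built from control Lyapunov
functions \cite{Sontag,FK}.

\smallskip
Section~\ref{sec_back} contains the relative entropy identity. In
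Section~\ref{sec_thm} we state the main proposition and deduce the theorem from
it. Section~\ref{sec_poin} proves the functional inequalities, and
Section~\ref{sec_prop} proves the main proposition. No result of
\cite{KV21,CKKV} is used without proof.

\section{Background}\label{sec_back}

\subsection{Properties of the traveling wave and of the weight}\label{sub_wave}
From now on $\nu=1$ and $\delta_0^2\le n_-/2$. Since $\eps<\delta_0^2$, it
follows from \eqref{sigma} that
\begin{equation}\label{bounds}
C^{-1}\le n_-,\ n_+,\ |\s|\le C .
\end{equation}
All constants below, and the choice of $\delta_0$, depend only on the constant in
\eqref{bounds}. The symmetry $(n,q)(t,x)\mapsto(n,-q)(t,-x)$ of \eqref{nq}
exchanges $n_-$ and $n_+$ and reverses the signs of $\s$ and $X$. It preserves
\eqref{RH}, \eqref{bounds} and the conclusions of the theorem. We may therefore
assume that
\[
n_+=n_--\eps,\qquad \s>0 .
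\]

Let primes denote derivatives in $\xi=x-\s t$. Integrating the equations of the
profile from $-\infty$ and using \eqref{sigma}, we get
\begin{equation}\label{profile}
\s+\tilq=\frac{n_-+n_+-\tiln}{\s},\qquad
\tiln'+(\s+\tilq)\tiln=j:=\frac{n_-n_+}{\s}.
\end{equation}
Thus $\s\tilq'=-\tiln'$ and $\s\tiln'=(\tiln-n_-)(\tiln-n_+)$. In terms of
$y:=(n_--\tiln)/\eps$,
\begin{equation}\label{y}
y'=\frac\eps\s\,y(1-y),\qquad \tiln=n_--\eps y,\qquad a=1+\lambda y .
\end{equation}
So $y$ is a logistic function, increasing from $0$ to $1$. Since
$\s a''=\eps(1-2y)a'$, we also have
\begin{equation}\label{coef}
(a'\tiln)'-ja'=\tiln\big(a''-(\s+\tilq)a'\big)
=-\frac{a'\tiln}{\s}\big(n_-+\eps(3y-2)\big).
\end{equation}

\subsection{Relative entropy method}
Let $\cH$ be the set of pairs $U=(n,q)$ with $n>0$, with
$n,n^{-1},q\in L^\infty(\bbr)$, and with $n'\in L^2(\bbr)$. For $U\in\cH$ we write
\[
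u:=\frac n\tiln,\qquad w:=u-1,\qquad h:=u\log u-u+1,\qquad p:=q-\tilq,
\]
so that $\eta(U|\tilu)=\frac12p^2+\tiln h$, and we define
\begin{align*}
\cY(U)&:=\intr\Big[a'\eta(U|\tilu)-a(\tiln'w+\tilq'p)\Big]d\xi,\\
\cI(U)&:=\intr\Big[\big((a'\tiln)'-ja'\big)h-(a'n\log u-a\tiln'w)\,p
-\frac\s2a'p^2\Big]d\xi,\\
\cD(U)&:=\intr a\,n\,|(\log u)'|^2d\xi .
\end{align*}
Given a shift $X$, put $U^X(t,\xi):=U(t,\xi+\s t-X(t))$. If $U\in\cX_T$, then
$U^X(t)\in\cH$ for a.e.\ $t$. The next lemma is \cite[Lemma 2.3]{CKKV}, up to one
more integration by parts and the sign of the shift.

\begin{lemma}\label{lem_rel}
Let $U$ be as in Theorem~\ref{main_thm}, and let $X$ be absolutely continuous on
$[0,T]$. Then $\cE(t):=\intr a\,\eta(U^X|\tilu)\,d\xi$ is absolutely continuous,
and
\[
\dot\cE=\dot X\,\cY(U^X)+\cI(U^X)-\cD(U^X)\qquad\text{for a.e. }t\in[0,T].
\]
\end{lemma}

\begin{proof}
With $s(t):=\s t-X(t)$, we have
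$\cE=\intr a(x-s)\,\eta(U(t,x)|\tilu(x-s))\,dx$. The partial derivatives of
$\eta(U|\tilu)$ in $n,q,\tiln,\tilq$ are $\log u,\ p,\ -w,\ -p$. Hence
\begin{equation}\label{chain}
\dot\cE=\langle\pa_tn,\,a\log u\rangle+\intr a\,p\,\pa_tq\,dx-\dot s\,\cY(U^X),
\end{equation}
where $a$ and $\tilu$ are evaluated at $x-s$, and the bracket is the duality
between $H^{-1}$ and $H^1$. Appendix~\ref{app} contains the routine justification
of \eqref{chain}, and shows that $w\in H^1$ and $p\in L^2$ for a.e.\ $t$. This
allows the integrations by parts below.

We pass to the variable $\xi=x-s$ and write $(n,q)$ for $U^X$. By
\eqref{profile},
\[
nq+n'=(np+\tiln u')+ju-\s n .
\]
Therefore, by \eqref{nq}, the first two terms of \eqref{chain} add up to
\[
-\intr\Big(a'\log u+a\frac{u'}u\Big)(np+\tiln u')\,d\xi
+\intr a\,(ju'-\s n')\log u\,d\xi+\intr a\,p\,n'\,d\xi .
\]
The third term is $\dot X\cY-\s\cY$. Since $(\tiln h)'=n'\log u-\tiln'w$ and
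$\s\tilq'=-\tiln'$,
\[
-\s\cY=\s\intr a\,n'\log u\,d\xi-\intr a\,p\,\tiln'\,d\xi-\frac\s2\intr a'p^2d\xi .
\]
We add these expressions, using $n'-\tiln'=\tiln u'+\tiln'w$ and $u'\log u=h'$.
The terms $\s an'\log u$ and $a\tiln u'p$ cancel, and we are left with
\[
\dot\cE=\dot X\cY+\intr\Big[(ja-a'\tiln)h'-(a'n\log u-a\tiln'w)\,p
-\frac\s2a'p^2\Big]d\xi-\cD .
\]
An integration by parts in the term containing $h'$ completes the proof.
\end{proof}

\subsection{Global estimates on the relative quantity $\Pi(\cdot|\cdot)$}
Recall that $\Pi(n|\tiln)=\tiln h$.

\begin{lemma}\label{lem_taylor}
For any $u>0$, let $z:=2(\sqrt u-1)$. Then, with an absolute constant $C$,
\[
w=z+\frac{z^2}4,\qquad h\ge\frac{z^2}4,\qquad
\Big|h-\frac{z^2}2\Big|\le C|z|^3,\qquad
\Big|h-\frac{z^2}2-\frac{z^3}{12}\Big|\le Cz^4 .
\]
\end{lemma}

\begin{proof}
Put $\theta:=\sqrt u=1+z/2$. Then $w=\theta^2-1$ and
$h-z^2/4=2\theta(\theta\log\theta-\theta+1)\ge0$. Since
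$dh/dz=2\theta\log\theta$, the first three derivatives of $h$ at $z=0$ are
$0,1,\frac12$. So the quotients $(h-z^2/2)/z^3$ and $(h-z^2/2-z^3/12)/z^4$ extend
continuously to $[-2,\infty)$. They tend to $0$ at infinity, where
$h=O(z^2\log z)$, and hence they are bounded.
\end{proof}

\section{Proof of Theorem \ref{main_thm}}\label{sec_thm}

\subsection{Construction of the shift $X$}
For $U\in\cH$, set
\[
\cR(U):=\cI(U)-(1-\delta_0)\cD(U),\qquad \cR_+(U):=\max\{\cR(U),0\}.
\]
The construction rests on the following proposition, proved in
Section~\ref{sec_prop}.

\begin{proposition}\label{main_prop}
If $\delta_0$ is small enough and $\delta_0^{-1}\eps<\lambda<\delta_0$, then
every $U\in\cH$ with $|\cY(U)|\le\eps^2$ satisfies
\[
\cR(U)\le\frac C\eps\,|\cY(U)|^2 .
\]
\end{proposition}

Define $\Phi(U):=-2\cR_+(U)/\cY(U)$ if $\cY(U)\ne0$, and $\Phi(U):=0$ otherwise.
By Proposition~\ref{main_prop}, $\cR_+$ vanishes where $\cY$ does, and
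\begin{equation}\label{Phi_small}
|\Phi|\le C|\cY|/\eps\qquad\text{whenever }|\cY|\le\eps^2 .
\end{equation}
Consequently, on all of $\cH$,
\begin{equation}\label{Phi}
\Phi\,\cY+\cR=-|\cR|,\qquad |\Phi|\le C\eps+\frac{2\cR_+}{\eps^2}.
\end{equation}
For the solution $U$ of Theorem~\ref{main_thm}, we let $X$ solve
\begin{equation}\label{ode}
\dot X=F(t,X):=\Phi\big(U(t,\cdot+\s t-X)\big),\qquad X(0)=0 .
\end{equation}
By Carath\'eodory's theorem \cite[Chapter 2]{CL}, such an equation has a
Lipschitz solution on $[0,T]$ if $F$ is bounded, measurable in $t$, and
continuous in $X$ for a.e.\ $t$.

To check these conditions, move the translation from $U$ onto $a$ and $\tilu$.
Then $\cY$ and $\cR$ are measurable in $t$ by Fubini's theorem. When
$U(t)\in\cH$, they are continuous in $X$ by dominated convergence. So is $F$,
thanks to \eqref{Phi_small} at the zeros of $\cY$. Finally, $\cR_+\le|\cI|$ is
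bounded in $(t,X)$, because $n,n^{-1},q$ are bounded and $a',a'',\tiln'$ are
integrable. Thus $F$ is bounded by \eqref{Phi}.

\subsection{Proof of Theorem \ref{main_thm} from Proposition \ref{main_prop}}
Lemma~\ref{lem_rel}, \eqref{Phi} and \eqref{ode} give
\[
\cE(t)+\delta_0\int_0^t\cD(U^X)\,d\tau+\int_0^t|\cR(U^X)|\,d\tau=\cE(0),
\]
which implies \eqref{contraction}. Since $a\le3/2$, it also shows that
$f:=2\cR_+(U^X)$ satisfies $\|f\|_{L^1(0,T)}\le2\cE(0)\le3E_0$. By \eqref{Phi}
and \eqref{bounds}, $|\dot X|+|\s|\le C+\eps^{-2}f$. As $\eps<\delta_0^2$, we have
$C\le\eps^{-2}$ for small $\delta_0$, and \eqref{est_shift} follows. \qed

\section{Poincar\'e type inequalities}\label{sec_poin}

In this section, all functions are bounded and locally absolutely continuous on
$(0,1)$, and satisfy
\[
D(g):=\intz y(1-y)|\pa_yg|^2dy<\infty .
\]
We write $\bar g:=\intz g\,dy$.

\subsection{Linear inequalities}
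The first lemma is classical. Its second inequality is \cite[Lemma 2.9]{KV21},
and the kernel in the proof is that of Hoeffding's covariance formula (see
\cite{SW}).

\begin{lemma}\label{lem_linear}
We have
\begin{equation}\label{linear}
\|g-\bar g\|\le\intz\sqrt{y(1-y)}\,|\pa_yg|\,dy,\qquad
\|g-\bar g\|^2\le\frac12D(g).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi:=|\pa_yg|$ and $K(s,t):=\min\{s,t\}\,(1-\max\{s,t\})$. By Fubini's
theorem,
\[
\|g-\bar g\|^2=\iint_{0<x<y<1}\Big(\int_x^y\pa_yg(s)\,ds\Big)^2dx\,dy
\le\intz\!\!\intz K(s,t)\,\varphi(s)\varphi(t)\,ds\,dt .
\]
The first inequality follows from $K(s,t)\le\sqrt{s(1-s)}\sqrt{t(1-t)}$. The
second follows from $2\varphi(s)\varphi(t)\le\varphi(s)^2+\varphi(t)^2$ and
$\intz K(s,t)\,ds=\frac12t(1-t)$.
\end{proof}

For a function $z$, we abbreviate
\[
D:=D(z),\qquad N:=\big(\|z\|^2+D\big)^{1/2}.
\]
As in the usual proof of the Gagliardo-Nirenberg inequalities \cite{Nir}, we
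apply the first inequality of \eqref{linear} to powers of $z$. With the
Cauchy-Schwarz inequality, this gives
$\|z^{m+1}\|\le\|z^m\|\,\|z\|+(m+1)\|z^m\|\sqrt D$ for $m=1,2$. Hence
\begin{equation}\label{GN}
\|z^2\|\le3\|z\|N,\qquad \|z^3\|\le12\|z\|N^2 .
\end{equation}

\subsection{The nonlinear inequality}
The next lemma takes the place of \cite[Proposition 3.3]{KV21}.

\begin{lemma}\label{lem_nonlinear}
Let $k>0$ and $e:=\intz(z^2+2kz)\,dy$. Then
\[
\intz\Big(kz^2+\frac23z^3\Big)dy-kD
\le-\frac k{20}N^2+|e|\,\|z\|\Big(1+\frac{\sqrt D}k\Big).
\]
\end{lemma}

\begin{proof}
Let $g:=z^2+2kz$. Then $\bar g=e$, $\pa_yg=2(z+k)\pa_yz$ and
$\|z+k\|^2=k^2+e$. So \eqref{linear} gives
\[
\|g-\bar g\|\le2\sqrt{k^2+e}\,\sqrt D\le\Big(2k+\frac{|e|}k\Big)\sqrt D,\qquad
\|z-\bar z\|\le\min\big\{\sqrt{D/2},\,\|z\|\big\}.
\]
Therefore
\[
\intz(z^3+2kz^2)\,dy=\intz(g-\bar g)(z-\bar z)\,dy+e\bar z
\le\sqrt2\,kD+\frac{|e|}k\sqrt D\,\|z\|+|e|\,\|z\| .
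\]
Multiply by $\frac23$, subtract $\frac k3\|z\|^2+kD$ from both sides, and use
$\frac{2\sqrt2}3<\frac{19}{20}$.
\end{proof}

\section{Proof of Proposition \ref{main_prop}}\label{sec_prop}

\subsection{Change of variables}
Define the constants
\[
k:=\frac{\eps}{\lambda n_-},\qquad \gamma:=\frac{n_-}{\s^2}.
\]
By \eqref{bounds}, we have $C^{-1}\le\gamma\le C$ and $k+\lambda\le C\delta_0$.
We take $\delta_0$ so small that $k\le1/2$. Set
\[
\rho:=\frac{\tiln}{n_-}=1-k\lambda y,\qquad
\beta:=\rho\,\big(1+k\lambda(3y-2)\big).
\]
Then $\frac12\le\rho\le1\le a\le\frac32$, $|\beta-1|\le Ck\lambda$, and
\begin{equation}\label{rho}
\rho+ka=1+k,\qquad a\rho=1+\lambda y(1-ka)\ge1 .
\end{equation}
We describe $U\in\cH$ by the following functions of $y\in(0,1)$:
\[
z:=2(\sqrt u-1),\qquad v:=-\frac{\s}{n_-}\,p,\qquad r:=v-z .
\]
By \eqref{y}, $a'd\xi=\lambda\,dy$ and
$-\tiln'd\xi=\s\tilq'd\xi=k\lambda n_-\,dy$. Moreover $n\log u=\tiln(h+w)$ and
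$n|\pa_\xi\log u|^2=\tiln|\pa_\xi z|^2$. With \eqref{coef} and \eqref{rho}, we
obtain the exact formulas
\begin{align}
Y:=\frac{\cY(U)}{\lambda n_-}
&=\intz\Big[\rho h+kaw+\gamma\Big(\frac{v^2}2+kav\Big)\Big]dy,\label{Y}\\
I:=\frac{\s\,\cI(U)}{\lambda n_-^2}
&=\intz\Big[\big(\rho h+(1+k)w\big)v-\frac{v^2}2-\beta h\Big]dy,\label{I}\\
\frac{\s\,\cD(U)}{\lambda n_-^2}
&=k\intz a\rho\,y(1-y)|\pa_yz|^2dy\ \ge\ kD(z).\label{D}
\end{align}
In particular, Section~\ref{sec_poin} applies to $z$. We keep its notation
$D$, $N$, $e$.

\subsection{Expansion in the size of the traveling wave}\ \\
\noindent$\bullet$ {\bf Bounds on $z$ and $v$:}
The hypothesis $|\cY(U)|\le\eps^2$ gives $|Y|\le Ck^2$. Since $h\ge z^2/4$ and
$w\ge z$, formula \eqref{Y} yields
\[
\frac18\|z\|^2+\frac\gamma2\|v\|^2\le Ck^2+2k\big(\|z\|+\gamma\|v\|\big).
\]
By Young's inequality, and then by \eqref{GN},
\begin{equation}\label{small}
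\|z\|+\|v\|\le Ck,\qquad \|z^2\|\le CkN,\qquad k\|z^2\|+\|z^3\|\le CkN^2 .
\end{equation}

\noindent$\bullet$ {\bf Expansion of $Y$:}
By Lemma~\ref{lem_taylor}, at every point,
\begin{align*}
\Big|\rho h+kaw-\Big(\frac{z^2}2+kz\Big)\Big|
&\le C\big(|z|^3+kz^2+k\lambda|z|\big),\\
\frac{v^2}2+kav-\Big(\frac{z^2}2+kz\Big)
&=\Big(\frac{v+z}2+ka\Big)r+k\lambda yz .
\end{align*}
We integrate, using \eqref{small} and
$\intz|z|^3dy\le\|z\|\,\|z^2\|\le Ck^2N$. This gives
$|Y-\frac{1+\gamma}2e|\le Ck(\delta_0N+\|r\|)$, and so
\begin{equation}\label{e}
|e|\le2|Y|+Ck\big(\delta_0N+\|r\|\big).
\end{equation}

\noindent$\bullet$ {\bf Expansion of $I$:}
By Lemma~\ref{lem_taylor} and $|z|^3\le z^2+z^4$, at every point,
\begin{align*}
\Big|\rho h+(1+k)w-\Big(z+kz+\frac34z^2\Big)\Big|&\le C\big(kz^2+|z|^3\big),\\
\Big|\beta h-\Big(\frac{z^2}2+\frac{z^3}{12}\Big)\Big|
&\le C\big(k\lambda z^2+z^4\big).
\end{align*}
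Since $v=z+r$, the polynomial part of the integrand in \eqref{I} is
\begin{align*}
\Big(z+kz+\frac34z^2\Big)v-\frac{v^2}2-\frac{z^2}2-\frac{z^3}{12}
&=kz^2+\frac23z^3-\frac{r^2}2+\Big(kz+\frac34z^2\Big)r\\
&\le kz^2+\frac23z^3-\frac{r^2}4+2k^2z^2+2z^4 .
\end{align*}
The last two terms and the two remainders contribute to $I$ at most
\[
C\Big(k(k+\lambda)\|z\|^2+\|z^2\|^2+\|v\|\big(k\|z^2\|+\|z^3\|\big)\Big),
\]
which is bounded by $C\delta_0kN^2$ thanks to \eqref{small}. Hence
\begin{equation}\label{I_est}
I\le\intz\Big(kz^2+\frac23z^3\Big)dy-\frac14\|r\|^2+C\delta_0kN^2 .
\end{equation}

\subsection{Conclusion}
By \eqref{small}, $\|z\|(1+\sqrt D/k)\le CN$. Thus \eqref{D}, \eqref{I_est} and
Lemma~\ref{lem_nonlinear} give
\[
\frac{\s\,\cR(U)}{\lambda n_-^2}\le I-(1-\delta_0)kD
\le-\Big(\frac1{20}-C\delta_0\Big)kN^2-\frac14\|r\|^2+C|e|N .
\]
By \eqref{e}, Young's inequality and $k\le C\delta_0$, the last term is at most
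\[
\frac CkY^2+\frac k{40}N^2+\frac14\|r\|^2+C\delta_0kN^2 .
\]
Therefore, if $\delta_0$ is small enough,
\[
\frac{\s\,\cR(U)}{\lambda n_-^2}
\le-\Big(\frac1{40}-C\delta_0\Big)kN^2+\frac CkY^2\le\frac CkY^2 .
\]
Since $Y=\cY(U)/(\lambda n_-)$ and $k\lambda n_-=\eps$, this means that
$\cR(U)\le C|\cY(U)|^2/\eps$. This proves Proposition~\ref{main_prop}. \qed

\appendix
\section{Justification of the chain rule}\label{app}

We verify \eqref{chain} for $U\in\cX_T$. Put
$(\phi,\psi):=U(t,x)-\tilu(x-\s t)$. The datum $U_0$ is the weak-$*$ limit of
$U(t)$ as $t\to0$, so it obeys the same pointwise bounds as $U$. Hence
$E_0<\infty$ means that $\phi(0),\psi(0)\in L^2$. By \eqref{nq},
\[
\pa_t\psi=\pa_x\phi,\qquad
\pa_t\phi=\pa_x(\pa_x\phi+n\psi)+\tilq\,\pa_x\phi+\tilq'\phi .
\]
Since $\pa_x\phi\in L^2(0,T;L^2)$, the first equation gives
$\psi\in C([0,T];L^2)$. As $\phi$ is bounded and $\tilq'\in L^2$, the second one
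then gives $\pa_t\phi\in L^2(0,T;H^{-1})$, and so $\phi\in C([0,T];H^{-1})$.
Together with $\pa_x\phi\in L^2(0,T;L^2)$, this implies $\phi\in L^2(0,T;H^1)$. A
function in $L^2(0,T;H^1)$ with time derivative in $L^2(0,T;H^{-1})$ belongs to
$C([0,T];L^2)$; see \cite[Chapter III, Lemma 1.2]{Temam}. Finally,
$t\mapsto\tilu(\cdot-s(t))-\tilu(\cdot-\s t)$ is absolutely continuous with
values in $H^1$. We conclude that
\begin{gather*}
U-\tilu(\cdot-s)\in C([0,T];L^2),\qquad n-\tiln(\cdot-s)\in L^2(0,T;H^1),\\
\pa_tU\in L^2(0,T;H^{-1}\times L^2).
\end{gather*}

Let $U_\mu=(n_\mu,q_\mu)$ be the mollification of $U$ in $x$ at scale $\mu$. It
obeys the same pointwise bounds as $U$, and $\pa_tU_\mu\in L^2(0,T;L^2)$. So
\eqref{chain}, integrated in time, holds for $U_\mu$ by the ordinary chain rule.
As $\mu\to0$, we have $U_\mu-U\to0$ in $C([0,T];L^2)$, $\log n_\mu-\log n\to0$ in
$L^2(0,T;H^1)$, and $\pa_tU_\mu\to\pa_tU$ in $L^2(0,T;H^{-1}\times L^2)$. Hence
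every term of the integrated identity converges. This shows that $\cE$ is
absolutely continuous and satisfies \eqref{chain}.

\end{document}
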